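\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{A short proof of the structure theorem for\\ semigroups with constant spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Protasov and Voynov proved that an irreducible semigroup of real matrices has constant spectral radius exactly when one of its orbits lies on the surface of an ellipsoid, and that its nonsingular elements are then simultaneously similar to orthogonal matrices. We give a short proof of both assertions that uses only linear algebra and compactness. The ellipsoid is defined by a finite sum of quadratic forms, and the orbit can start at any nonzero column of a matrix of minimal rank. The assertion on nonsingular elements follows by a dimension count. Reducible and nonnegative semigroups are treated by the same means.

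\begin{flushright}
\textbf{AMS 2020} {\em subject classification:} 47D03, 15A30, 15A60
\end{flushright}
\end{abstract}
\bigskip

\begin{center}
\textbf{1. Introduction}
\end{center}

In this paper a semigroup is a nonempty set of real $d\times d$ matrices that contains the product of any two of its elements. It need not be closed or finitely generated. The spectral radius of a matrix $A$ is denoted by $\rho(A)$.

\begin{defi}
A semigroup $\cS$ is said to be c.s.r. (of constant spectral radius) if $\rho(A)=1$ for every $A\in\cS$. It is irreducible if $\{0\}$ and $\re^d$ are its only common invariant subspaces.
\end{defi}

Since $\rho(A^2)=\rho(A)^2$, no nonzero constant other than $1$ could occur here. The structure theorem of Protasov and Voynov~\cite{PV} consists of three assertions. We list them together with the tools of their original proofs.
\medskip

\noindent\textbf{1.} {\em An irreducible semigroup is c.s.r. if and only if, in some basis, a point of the unit Euclidean sphere has its whole orbit on that sphere}~\cite[Theorem~3]{PV}.

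The proof goes through the $p$-radii of a finite generating family. It uses the Berger--Wang formula~\cite{BW}, its counterpart for the lower spectral radius, and the existence of an invariant ellipsoidal norm for the $2$-radius~\cite{P}. The point is obtained as a limit, and semigroups that are not finitely generated are left to a further compactness argument.
\medskip

\noindent\textbf{2.} {\em The nonsingular elements of an irreducible c.s.r. semigroup are orthogonal in a common basis}~\cite[Theorem~2]{PV}.

Here the tools are Barabanov's norm~\cite{B}, the John ellipsoid, and a theorem of Omladi\v{c} and Radjavi~\cite[Theorem~2.5]{OR}, by which all nonzero eigenvalues in such a semigroup have modulus one. That theorem carries most of the difficulty. The argument behind it, later extended by Popov~\cite{Po}, expands powers of a matrix by the Jordan form and analyses the resulting exponential polynomials.
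\medskip

\noindent\textbf{3.} {\em An arbitrary semigroup is c.s.r. if and only if one of its irreducible diagonal blocks is c.s.r. and the remaining ones have joint spectral radius at most one}~\cite[Theorem~1]{PV}.

The essential step is the boundedness of the blocks, which is obtained in~\cite{PV} from a limit of Barabanov norms.
\medskip

We prove all three assertions in full, without using any of the theorems just named. Section~2 contains two classical facts with their proofs, and the first of them yields assertion~3 (Section~3). In Section~4 we prove assertion~1 by writing down the ellipsoid. This also locates the starting points of the orbits, which were left undetermined in~\cite[Remark~3]{PV}. In Section~5 assertion~2 is deduced from assertion~1, with one basis serving for both. Section~6 is a supplement on nonnegative matrices.

Our starting point, the compression of a semigroup to the range of an element of minimal rank, is a standard device; see~\cite[Lemma~3.1.6]{RR} and~\cite{OR,Po}. The closest statement to ours is~\cite[Lemma~1]{PV}. There it is derived from assertion~2 and the Omladi\v{c}--Radjavi theorem, and serves for the classification in low dimensions. We prove directly the part we need and argue in the opposite direction. The two steps that we have not met in earlier work on the subject are the sum~(\ref{sum}), which replaces the theory of $p$-radii, and the dimension count in Section~5, which replaces the Omladi\v{c}--Radjavi theorem. The count itself is borrowed from the usual proof that the Zariski closure of a semigroup in $GL_d(\re)$ is a group (see~\cite{BQ}).
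\smallskip

A {\em positive form} is a positive definite quadratic form. In a suitable basis it becomes the square of the Euclidean norm $\|\cdot\|_2$. We write $q\circ A$ for the form $y\mapsto q(Ay)$, and $\co$ for the convex hull. By $\widehat\cS$ we denote the closure of $\cS\cup\{I\}$. This is a semigroup. It is irreducible if $\cS$ is, and, by the continuity of $\rho$, it is c.s.r. if $\cS$ is.
\bigskip

\begin{center}
\textbf{2. Two classical facts}
\end{center}

Let $\cS$ be an irreducible semigroup containing $I$. Its linear span $\cM$ is an algebra. For $y\ne0$, the subspace $\cM y$ is nonzero and invariant, and so
\begin{equation}\label{trans}
\cM y\ =\ \re^d\qquad\mbox{for every }\ y\ne 0 .
\end{equation}
The first fact is proved by Burnside's trace argument (cf.~\cite[Proposition~4.9]{Ok}).

\begin{prop}\label{pb}
If $\cS$ is irreducible and $\rho(A)\le1$ for all $A\in\cS$, then $\cS$ is bounded.
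\end{prop}
{\tt Proof.} We may assume that $I\in\cS$. Choose a basis $B_1,\ldots,B_m\in\cS$ of $\cM$. The linear map $X\mapsto(\tr B_1X,\ldots,\tr B_mX)$ sends $\cS$ into the cube $[-d,d]^m$, so it is enough to show that it is injective on $\cM$. Let $X\in\cM$ lie in its kernel, that is, $\tr BX=0$ for all $B\in\cM$. Then for each $B\in\cM$ all powers of $BX$ have zero trace, and hence $BX$ is nilpotent. If $Xy\ne0$ for some $y$, then~(\ref{trans}) gives $B\in\cM$ with $BXy=y$, which is impossible for a nilpotent matrix. Thus $X=0$.
{\hfill $\Box$}
\medskip

The second fact is a version of the theorem that a compact matrix group preserves an inner product~\cite[Theorem~3.1.5]{RR}. We prove it by the extremal volume argument of L\"owner and John.

\begin{prop}\label{pg}
Let $\cG$ be a compact semigroup of nonsingular matrices and let $q$ be a positive form. Then the set $K=\co\{q\circ g \mid g\in\cG\}$ contains a positive form $q_*$ such that $q_*\circ g=q_*$ for all $g\in\cG$.
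\end{prop}
{\tt Proof.} For $g\in\cG$, the numbers $|\det g|^n$, $n\ge1$, stay in a compact subset of $(0,\infty)$, so $|\det g|=1$. Hence the map $f\mapsto f\circ g$, which takes $K$ into itself, preserves the determinant of a form. The set $K$ is compact and convex and consists of positive forms, on which $\log\det$ is strictly concave. Therefore the determinant has exactly one point of maximum on $K$, and all our maps fix this point.
{\hfill $\Box$}
\bigskip

\begin{center}
\textbf{3. Reduction to irreducible semigroups}
\end{center}

In a basis adapted to a maximal chain of invariant subspaces, the matrices $A$ of a semigroup $\cS$ are block upper triangular. Their diagonal blocks $A^{(1)},\ldots,A^{(s)}$ form irreducible semigroups $\cS^{(1)},\ldots,\cS^{(s)}$. Recall that the joint spectral radius is
$$
\rho(\cS)\ =\ \lim_{k\to\infty}\ \sup_{A_1,\ldots,A_k\in\cS}\|A_1\cdots A_k\|^{1/k}.
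$$
It is at least $\rho(A)$ for each $A\in\cS$, and it is at most $1$ if the semigroup $\cS$ is bounded.

\begin{theorem}\label{tr}
A semigroup $\cS$ is c.s.r. if and only if there is an index $j$ such that $\cS^{(j)}$ is c.s.r. and $\rho(\cS^{(i)})\le1$ for all $i\ne j$.
\end{theorem}
{\tt Proof.} Sufficiency follows from the equality $\rho(A)=\max_i\rho(A^{(i)})$.

Conversely, let $\cS$ be c.s.r. By Proposition~\ref{pb}, each $\cS^{(i)}$ is bounded, so $\rho(\cS^{(i)})\le1$. We finish with the product argument of~\cite{PV}. The closure $\cD$ of the set of block diagonal parts of the matrices from $\cS$ is a compact c.s.r. semigroup. If $\cS^{(i)}$ is not c.s.r., then the $i$th block of some element of $\cD$ has spectral radius less than $1$. A limit point $D_i\in\cD$ of the powers of that element has zero $i$th block. This cannot happen for every $i$, since $\cD$ would then contain $D_1\cdots D_s=0$.
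{\hfill $\Box$}
\bigskip

\begin{center}
\textbf{4. Matrices of minimal rank give walks on a sphere}
\end{center}

Let $r$ be the smallest rank of a matrix from $\widehat\cS$, and let $Z$ be the union of the ranges of all matrices of rank $r$ from $\widehat\cS$. If $\cS$ is c.s.r., then $0\notin\widehat\cS$, so $r\ge1$ and $Z\ne\{0\}$.

\begin{theorem}\label{tw}
An irreducible semigroup $\cS$ is c.s.r. if and only if there are a positive form $q$ and a point $x\ne0$ such that
\begin{equation}\label{walk}
q(Ax)\ =\ q(x)\qquad\mbox{for all }\ A\in\cS .
\end{equation}
In this case one form $q$ satisfies~(\ref{walk}) for all $x\in Z$.
\end{theorem}

Thus, after changing the basis and normalizing $x$, we have $\|Ax\|_2=\|x\|_2=1$ for all $A\in\cS$, which is assertion~1.
\smallskip

\noindent{\tt Proof.} Replacing $\cS$ by $\widehat\cS$ affects neither condition, so we assume that $\cS=\widehat\cS$.

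{\em Sufficiency.} By~(\ref{trans}), the orbit of $x$ contains a basis $x_1,\ldots,x_d$. For $A\in\cS$ we have $q(A^nx_i)=q(x)>0$ for all $i$ and $n$. So the powers of $A$ are bounded and do not tend to zero, whence $\rho(A)=1$.

{\em Necessity.} By Proposition~\ref{pb}, $\cS$ is compact. Take $P\in\cS$ of rank $r$, and let $L$ be its range. The operators $PA|_L:L\to L$, $A\in\cS$, form a compact semigroup, since $(PA)(PB)=P(APB)$. Each of them is nonsingular, because its image is the range of $PAP\in\cS$ and so has dimension at least $r=\dim L$. By Proposition~\ref{pg}, there is a positive form $q_0$ on $L$ such that
\begin{equation}\label{comp}
q_0(PAx)\ =\ q_0(x)\,,\qquad x\in L,\ A\in\cS .
\end{equation}
Choose a basis $B_1,\ldots,B_m\in\cS$ of $\cM=\spn\cS$ and put
\begin{equation}\label{sum}
q(y)\ =\ \sum_{i=1}^m q_0(PB_i\,y)\,,\qquad y\in\re^d .
\end{equation}
If $q(y)=0$, then $P$ vanishes on $\cM y$, and so $y=0$ by~(\ref{trans}). Hence $q$ is positive. For $x\in L$ and $A\in\cS$, equality~(\ref{comp}) applied to the matrices $B_iA$ gives
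$$
q(Ax)\ =\ \sum_{i=1}^m q_0(PB_iA\,x)\ =\ m\,q_0(x).
$$
The right-hand side does not depend on $A$. Comparing with $A=I$, we obtain~(\ref{walk}) for all $x\in L$.

Finally, if $C\in\cS$ has rank $r$, then so does $CP$, and therefore the range of $C$ equals $CL$. Thus every $z\in Z$ has the form $Cx$ with $C\in\cS$, $x\in L$, and $q(Az)=q(ACx)=q(Cx)=q(z)$.
{\hfill $\Box$}

\begin{remark}
{\em Geometrically, each term of~(\ref{sum}) defines a cylinder whose surface contains the orbit of $x$. By irreducibility, the axes of these cylinders have no common direction, so the sum of their equations is the equation of an ellipsoid.}
\end{remark}

\begin{ex}
{\em Let $\cS$ consist of the eight $2\times2$ matrices with one zero column and entries $\pm1$ in the other. Take for $P$ the matrix whose first column is $(1,1)^T$, and put $q_0(t,t)=t^2$. For $B\in\cS$, the form $q_0(PBy)$ is $y_1^2$ or $y_2^2$. The orbit of $x=(1,1)^T$ consists of the four points $(\pm1,\pm1)^T$. It lies on the cylinders $y_1^2=1$ and $y_2^2=1$, and hence on the circle $y_1^2+y_2^2=2$.}
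\end{ex}
\bigskip

\begin{center}
\textbf{5. Nonsingular elements preserve the sphere}
\end{center}

To apply Proposition~\ref{pg} to the nonsingular elements of $\cS$, we need to know that they do not accumulate at a singular matrix. The reason is that their inverses also preserve the lengths of vectors from~$Z$.

\begin{theorem}\label{tn}
For an irreducible c.s.r. semigroup $\cS$, there is a basis in which every nonsingular element of $\cS$ is orthogonal and, in addition, $\|Az\|_2=\|z\|_2$ for all $A\in\cS$, $z\in Z$.
\end{theorem}
{\tt Proof.} We again assume that $\cS=\widehat\cS$, so $\cS$ is compact. The set $Z$ is invariant under $\cS$, since multiplication does not increase the rank. By irreducibility, it contains a basis of $\re^d$.

Take the form $q$ from Theorem~\ref{tw}, and let $Q$ be the affine space of all quadratic forms, positive or not, that coincide with $q$ on $Z$. For $f\in Q$, $A\in\cS$, and $z\in Z$, we have $f(Az)=q(Az)=q(z)$. So the linear map $f\mapsto f\circ A$ takes $Q$ into itself. If $A$ is nonsingular, this map is injective. Since $Q$ is finite-dimensional, it then takes $Q$ {\em onto} itself. Consequently $q\circ A^{-1}\in Q$, that is,
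$$
q(A^{-1}z)\ =\ q(z)\,,\qquad z\in Z .
$$
As $Z$ contains a basis, the inverses of the nonsingular elements of $\cS$ are uniformly bounded. Hence the semigroup $\cN$ of these elements equals $\{A\in\cS : |\det A|\ge c\}$ for some $c>0$, and so it is compact.

By Proposition~\ref{pg}, $\cN$ preserves a positive form $q_*\in\co\{q\circ A\mid A\in\cN\}\subset Q$. Any basis orthonormal for $q_*$ has both required properties.
{\hfill $\Box$}
\medskip

This completes the proof of assertions 1--3.
\bigskip

\begin{center}
\textbf{6. The nonnegative case}
\end{center}

A semigroup of nonnegative matrices is {\em positively irreducible} if no subspace other than $\{0\}$ and $\re^d$ that is spanned by vectors of the canonical basis is invariant under it. Equality~(\ref{comp}) also gives the description of such c.s.r. semigroups from~\cite[Theorem~5 and Proposition~5]{PV}, with no use of extremal norms or Perron--Frobenius eigenvectors.

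\begin{theorem}\label{tp}
A positively irreducible semigroup $\cS$ is c.s.r. if and only if it has a common invariant affine subspace $V$ such that $0\notin V$ and the set $V\cap\re^d_+$ is nonempty and bounded.
\end{theorem}
We prove this in the Appendix.

\begin{remark}
{\em In the arXiv version of~\cite{PV}, the boundedness of $V\cap\re^d_+$ is stated as a consequence of the other conditions on $V$. For the ``if'' part it has to be assumed. Indeed, the matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ preserves the line $y_1-y_2=1$, but its spectral radius is~$3$.}
\end{remark}
\bigskip

\begin{center}
\textbf{7. Appendix}
\end{center}

\noindent{\tt Proof of Theorem~\ref{tp}.} We may assume that $\cS=\widehat\cS$. For fixed $j$, the basis vectors $e_i$ such that $B_{ij}>0$ for some $B\in\cS$ span an invariant subspace containing $e_j$. Hence, for all $i,j$, there is a matrix $B^{ij}\in\cS$ whose $(i,j)$ entry $b_{ij}$ is positive.

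{\em Necessity.} A diagonal entry of a nonnegative matrix $M$ is at most $\rho(M)$, because $(M^n)_{jj}\ge(M_{jj})^n$. So $A_{ji}\,b_{ij}\le(AB^{ij})_{jj}\le1$ for all $A\in\cS$, and $\cS$ is compact. The derivation of~(\ref{comp}) needs only that $\cS$ is compact and $0\notin\cS$, so we have $P$, $L$, and $q_0$ as before.

Let $u$ be a nonzero column of $P$. The compact convex set $\co\{PAu\mid A\in\cS\}\subset L$ consists of nonzero nonnegative vectors. The form $q_0$ has a unique point of minimum $v$ on it. Each operator $PA$ maps this set into itself and preserves $q_0$, so $PAv=v$. The affine subspace
$$
V\ =\ \{\,y\in\re^d \ \mid\ PAy=v\ \mbox{ for all }\ A\in\cS\,\}
$$
is invariant, contains $v$, and does not contain $0$. Fix a positive entry $P_{ki}$. For $y\in V\cap\re^d_+$ and every $j$, we have $P_{ki}\,b_{ij}\,y_j\le(PB^{ij}y)_k=v_k$. Thus $V\cap\re^d_+$ is bounded.

{\em Sufficiency.} The set $W=V\cap\re^d_+$ is compact, convex, and invariant, and $0\notin W$. Take $y\in W$ and $j$ with $y_j>0$. All coordinates of the point $z=\frac1d\sum_i B^{ij}y\in W$ are positive. For $A\in\cS$ we have $A^nz\in W$ for all $n$. Hence the nonnegative matrices $A^n$ are bounded and do not tend to zero, and so $\rho(A)=1$.
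{\hfill $\Box$}

\end{document}
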